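# Weak-coupling limit of the bond order solids of two-dimensional dipolar fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional renormalization group (FRG) calculations predict $p$-wave and $d$-wave bond order solids for dipolar fermions on the half-filled square lattice. We treat the weak-coupling limit analytically, keeping the full $1/r^3$ interaction and the deformation of the Fermi surface. We prove that the energy and symmetry of the unrestricted Hartree–Fock–Bogoliubov ground state are fixed by the largest of five Fermi-surface eigenvalues. For equal hoppings, the $p$-wave solid is not generic: it occupies a parabolic lobe that shrinks logarithmically onto the magic angle. The $d$-wave solid survives in a finite window beyond that angle. Unequal hoppings restore the $p$-wave solid over a finite range of tilts at arbitrarily weak coupling, and this range becomes $27.4^\circ<\theta\le90^\circ$ for weakly coupled chains.

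---

Degenerate Fermi gases of magnetic atoms [1] and polar molecules [2] are now available, and dipolar solids of bosons have been imaged in optical lattices [3]. Tilting the dipoles changes the sign and shape of the interaction, so one system can realize several competing orders.

Mean field studies of dipolar fermions on the square lattice found checkerboard, striped and superfluid phases [4,5]. Bhongale, Mathey, Tsai, Clark and Zhao [6] applied a 32-patch FRG to the half-filled model. Between the checkerboard density wave ($cb$-CDW) and the $p$-wave superfluid (BCS) they found two bond order solids, BOS$_p$ and BOS$_d$, related to Nayak's density waves [7]. For dipoles tilted along a lattice axis, BOS$_p$ extended from about $35^\circ$ to $55^\circ$, nearly independently of the coupling. Later FRG work treated two components [8] and the continuum [9]. The FRG of Ref. [6] holds the Fermi surface fixed. However, exchange deforms it [10] and moves the van Hove points off the Fermi level [11].

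Which bond orders remain as the coupling tends to zero? The deformation is of first order in the coupling and the gaps are exponentially small, so the deformation must be included first. We show that it also makes the problem solvable. Our theorems concern Hartree–Fock–Bogoliubov (HFB) theory with no restriction on the ordering pattern [12]. They are proved in the Supplementary Material.

We consider

$$
H=-\sum_{j}\sum_{\alpha=x,y}t_\alpha\,(a^\dagger_{j+\hat\alpha}a_j+\text{h.c.})+\tfrac12\sum_{i\ne j}V(\mathbf r_{ij})(n_i-\tfrac12)(n_j-\tfrac12), \tag{1}
$$

with unit lattice spacing, $t_y=t$, and $V(\mathbf r)=V_d[1-3(\hat r\cdot\hat d)^2]/r^3$. Let $\hat d$ have polar angles $(\theta,\phi)$, and put $u=r_x+r_y$, $v=r_x-r_y$. Then

$$
\frac{V(\mathbf r)}{V_d}=\frac{A}{r^3}-C\,\frac{u^2-v^2}{2r^5}-D\,\frac{uv}{r^5}, \tag{2}
$$

where $B=\frac32\sin^2\theta$, $A=1-B$, $C=B\sin2\phi$ and $D=B\cos2\phi$. The coefficient $A$ changes sign at the magic angle $\theta_m=54.7^\circ$.

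We call $\mathbf r$ odd or even according to $r_x+r_y$, and define $S_n=\sum_{\mathbf r\text{ odd}}r^{-n}$, so $S_3=5.840$ and $S_5=4.190$. We write $\hat V$ for the Fourier transform of $V$, and $\ell=\ln(t/V_d)$. Two cases are covered:

- Case I: $t_x=t_y$ and $D\neq0$. This is the model of Ref. [6].
- Case II: a fixed ratio $0<t_x/t_y<1$.

The self-consistent normal state has a dispersion with $\xi(\mathbf k+\mathbf Q)=-\xi(\mathbf k)$, where $\mathbf Q=(\pi,\pi)$. Nesting at $\mathbf Q$ is therefore still perfect. In case I the saddle points $X=(\pi,0)$ and $Y=(0,\pi)$ move to energies $\mp(2/\pi^2)S_5DV_d$ at leading order. The flat sides of the Fermi surface also become curved, which removes all other nesting.

Let $d\mu=\delta(\xi)\,d^2k/(2\pi)^2$. The possible orders fall into five channels:

| Channel | $\mathbf k\to-\mathbf k$ | $\mathbf k\to\mathbf k+\mathbf Q$ | Typical form factor | Order |
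|---|---|---|---|---|
| $s$ | $+$ | $+$ | $1,\ \sin k_x\sin k_y$ | $cb$-CDW, BOS$_d$ |
| $f$ | $+$ | $-$ | $\cos k_x-\cos k_y$ | staggered flux |
| $p$ | $-$ | $-$ | $\sin k_y$ | BOS$_p$ |
| $j$ | $-$ | $+$ | $\sin(k_x+k_y)$ | diagonal currents |
| $\Delta$ | $-$ | $\pm$ | $\sin k_x$ | BCS |

For the first four, let $\lambda_c$ be the largest eigenvalue of the kernel $\hat V(\mathbf k-\mathbf k')-\hat V(\mathbf Q)$ on $L^2(\mu)$ in channel $c$. For $\lambda_\Delta$ use the kernel $-\hat V(\mathbf k-\mathbf k')$.

Let $e_0$ be the energy per site of the normal state $\rho_0$. Let $e_{\rm HFB}$ be the infimum over quasi-free states with any unit cell. A state with normal and pair density matrices $\rho,m$ deviates from $\rho_0$ by $Z=(\rho-\rho_0,m)$. We measure this by

$$
\|Z\|^2=\sum_{\mathbf r}(1+r)^{-3}\;\overline{|Z_{j+\mathbf r,j}|^2},
$$

where the bar averages over $j$. The part of $Z$ in channel $c$ consists of its components with that symmetry and with wave vector within $(V_d/t)^2$ of $\mathbf Q$, or of $0$ for pairs.

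**Theorem 1.** *Suppose $\lambda_1=\max_c\lambda_c\gtrsim V_d/t$. There is $a>0$ such that, as $V_d\to0$,*

$$
e_0-e_{\rm HFB}=t\exp\Big\{-\frac{2}{\lambda_1}\big[1+O\big((V_d/t)^a\big)\big]\Big\}. \tag{3}
$$

*Suppose also that one channel exceeds the others by $\gtrsim(V_d/t)\ell^{-n}$ for some fixed $n$. Then every state gaining at least half the energy (3) has all but a fraction $1/\ell$ of $\|Z\|^2$ in that channel.*

We then say that this channel *leads*. In particular, neither stripes nor collapse, both discussed in Ref. [6], occur in mean field theory at weak coupling. Fermi-surface operators are known to govern weak-coupling BCS theory [13], and exponentially small bounds on the Hartree–Fock energy gain are known for the electron gas [14]. Here all spatial patterns compete, and the Fermi surface degenerates as $V_d\to0$.

The same eigenvalues govern the one-loop FRG flow. Besides its own ladder, each vertex receives crossed bubbles at momenta $\mathbf k\pm\mathbf k'$, up to $\mathbf Q$. By Lemma 2 below, these are smaller by a power of $V_d/t$, except for a negligible set of pairs $\mathbf k,\mathbf k'$. The channels then decouple, and the first one diverges at the energy $te^{-1/\lambda_1}$. This is the standard power counting [15,16]. It is the basis for applying our results to Eq. (1) itself, but it is not a proof of many-body long-range order.

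We now give the phase diagram for equal hoppings, with eigenvalues in units of $V_d/(4\pi^2t)$. Two pure numbers enter, both defined in the Supplementary Material: $\sigma$, with $2S_5\le\sigma\le2S_3$, and $\|G\|$, with $\|G\|^2>2.8$.

**Theorem 2.** *In case I, as $V_d\to0$:*

*(a) For fixed $\theta<\theta_m$, channel $s$ leads and $\lambda_s\simeq2S_3A\ell$. It also leads at $\theta=\theta_m$ if $C\ne0$, with $\lambda_s\simeq2|C|\|G\|\sqrt\ell$.*

*(b) For fixed $\theta>\theta_m$, neither $p$ nor $j$ leads. There is a single angle $\theta_*(\phi)\in[\theta_m,90^\circ]$ such that $\max(\lambda_s,\lambda_f)>\lambda_\Delta$ for $\theta<\theta_*$, while BCS leads for $\theta>\theta_*$. One has $\theta_*>\theta_m$ exactly when $\sin2\phi\ne0$, and*

$$
\theta_*-\theta_m\simeq\frac{4\sqrt2\,\|G\|^2}{S_3\sigma}\,\phi^2\qquad(\phi\to0). \tag{4}
$$

*Moreover $\lambda_s>\lambda_f$ whenever $|A/C|$ is below a fixed constant. For small $\phi$ this covers the whole window $\theta_m<\theta<\theta_*$.*

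*(c) Let $\theta\to\theta_m$ and $\phi\to0$ with $A\ell\neq0$ and $C\sqrt\ell$ fixed. Then BOS$_p$ leads inside the lobe*

$$
\theta<\theta_m,\qquad \frac{2\sqrt2S_3}{\sigma}(\theta_m-\theta)+\frac{16\|G\|^2}{\sigma^2}\,\phi^2<\frac1\ell . \tag{5}
$$

*Inside the same parabola with $\theta>\theta_m$, BCS leads. Outside the parabola, $s$ leads.*

Two mechanisms squeeze BOS$_p$. Its form factor vanishes at the saddle points, so it misses the density of states $\propto\ell$ that favors the CDW when $A>0$. Also, a $90^\circ$ rotation reverses the $C$ and $D$ terms of Eq. (2), and so maps bond order onto pairing at $A=0$. The superfluid therefore wins over BOS$_p$ whenever $A<0$.

BOS$_d$ survives for a different reason. When $A<0$, the saddle points oppose order in channel $s$. The gap function avoids this by vanishing at $X$ and $Y$, much as a superconductor avoids Coulomb repulsion [17]. Virtual scattering through these points then supplies an attraction $\propto C^2/|A|$. Near $\theta_m$ the resulting form factor has the signs of $\sin k_x\sin k_y$. This is the $d$-wave dominated state called BOS$_d$ in Ref. [6]. It has the symmetry of the $cb$-CDW and generally carries some density modulation.

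The arrangement of phases agrees with Ref. [6], including a BOS$_p$ region that narrows with $\phi$. What fails is its independence of $V_d$. Because the shrinking is logarithmic, there is no conflict with a wide lobe at $V_d=0.5t$. A fixed number of patches cuts off the logarithm independently of $V_d$, which would hide the effect.

This analysis suggests how to stabilize BOS$_p$: keep the saddle points away from the Fermi level, and break the rotation symmetry of the band. Unequal hoppings do both.

**Theorem 3.** *In case II, as $V_d\to0$:*

*(a) For every $0<t_x\le t_y/2$, BOS$_p$ leads in a fixed neighborhood of $(\theta,\phi)=(\theta_m,0)$.*

*(b) Let $\phi=0$, and define $\theta_0=27.4^\circ$ by*

$$
\sin^2\theta_0=\frac23-\frac{\zeta(3)}{M},\qquad M=-\sum_{\mathbf r\ne0}\frac{(-1)^{r_x+r_y}}{r^3}=2.646 .
$$

*For sufficiently small fixed $t_x/t_y$, BOS$_p$ leads at any given $\theta\in(\theta_0,90^\circ]$, and the $cb$-CDW leads at any given $\theta<\theta_0$.*

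To observe BOS$_p$, one should therefore deepen the lattice along one axis and tilt the dipoles toward that axis. The strong bonds then dimerize in a checkerboard pattern. Experiments will need intermediate coupling, where our results are only a guide.

Two parts of the equal-hopping diagram remain open. On the lines $D=0$, namely $\theta=0$ and $\phi=45^\circ$ modulo $90^\circ$, the saddle points stay at the Fermi level and the theorems do not apply. In the outer part of the window in Theorem 2(b), at large $\phi$, we have not decided between BOS$_d$ and staggered flux.

---

# Supplementary Material

We set $t=1$, $\int_k=\int d^2k/(2\pi)^2$ and $\omega(\mathbf r)=(1+r)^{-3}$. The symbol $\lesssim$ hides constants independent of $V_d$. The exponent $a>0$ may decrease from line to line. In case I we take $D>0$, exchanging $x$ and $y$ if necessary. Estimates are uniform as long as $D$ stays away from zero.

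## I. Normal state and Fermi surface

Put $b(k_x)=|\sin k_x|+\sqrt{V_d}$ in case I, and $b=1$ in case II.

**Lemma 1.** *For small $V_d$ there is a self-consistent state $\rho_0=\mathbb 1(\xi<0)$ with $\xi(-\mathbf k)=\xi(\mathbf k)=-\xi(\mathbf k+\mathbf Q)$. As a function of $k_y$, $\xi$ has one upward zero $y(k_x)$ and one downward zero $y(k_x+\pi)-\pi$. Moreover:*

*(i) $|y'|\lesssim1$, and $|\partial_y\xi|\asymp b$ at the zeros. Also $|\xi|\gtrsim b\,d$, where $d$ is the distance in $k_y$ to the nearest zero.*

*(ii) $y'(k_x)=-F_0(\sin k_x)$, with $F_0'\ge V_d^2$ wherever $|\cos k_x|\ge V_d^a$.*

*Proof.* Write $\xi=\varepsilon+\Sigma$, with $\varepsilon$ the bare band. Consider real $\Sigma$ with the stated symmetries and $\|\Sigma\|_{C^2}\le c_0V_d$, where $c_0$ is large. The Fock map sends $\Sigma$ to $-\sum_{\mathbf r}V(\mathbf r)\rho(\mathbf r)e^{-i\mathbf k\cdot\mathbf r}$, where $\rho$ is the Fourier transform of the indicator of $\{\varepsilon+\Sigma<0\}$. The Hartree term vanishes because $\rho(0)=\frac12$.

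Since $\varepsilon$ is a Morse function, this set has bounded perimeter. Its indicator is therefore bounded in $H^{3/8}$. It differs from the free indicator by $O(V_d^a)$ in $L^2$, and hence, by interpolation, in $H^{1/8}$.

By Cauchy–Schwarz, the image of $\Sigma$ is $O(V_d)$ in $C^{2,1/8}$. It lies within $O(V_d^{1+a})$ in $C^2$ of the first-order self-energy $\Sigma_1$. The map is continuous by the same interpolation, so Schauder's theorem gives a fixed point.

The symmetries imply $y(\pi-k_x)=\pi-y(k_x)$, so $y'$ is a function of $\sin k_x$. Also

$$
y''=-\kappa/\xi_y^3,\qquad \kappa=\xi_{xx}\xi_y^2-2\xi_{xy}\xi_x\xi_y+\xi_{yy}\xi_x^2 .
$$

In case II the Fermi surface avoids all critical points, and $\kappa=8t_x(1-t_x^2)\cos k_x+O(V_d)$. This proves both claims in that case.

In case I the free Fermi surface is a square. Up to inversion, its sides are $X+(x,\pm x)$ with $0<x<\pi$. For odd $\mathbf r$ the free density matrix is $(2/\pi^2)(-1)^{r_y}/(uv)$. Only the $D$ term of Eq. (2) survives the sum over $v$, so on each side

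$$
\Sigma_1=-\frac{2}{\pi^2}DV_d\,S(x),\qquad S(x)=\sum_{\mathbf r\text{ odd}}\frac{\cos ux}{r^5}. \tag{S1}
$$

Thus $\xi(X)=-\delta$ with $\delta\simeq(2/\pi^2)S_5DV_d$, and $\nabla\xi(X)=0$ by inversion. Near $X$,

$$
\xi\simeq-\delta-(k_x-\pi)^2+k_y^2,
$$

with the Hessian accurate to $O(V_d+|\mathbf k-X|^2)$. This gives (i) near $X$, and by symmetry near $Y$. Elsewhere (i) is immediate.

For (ii), write $\mathbf k=X+(x+z,x-z)$, so that $\varepsilon=-4\sin x\sin z$. Near one side the Fermi surface has $|z|\lesssim\sqrt{V_d}$. Substituting $\varepsilon=-\Sigma$ in $\kappa$, with primes denoting $d/dx$, gives

$$
\begin{aligned}
\kappa&=4\big[(1+\cos^2x)\Sigma_1-2\sin x\cos x\,\Sigma_1'+\sin^2x\,\Sigma_1''\big]+O(V_d^{1+a})\\
&=4\sin^3x\,(\Sigma_1/\sin x)''+O(V_d^{1+a}).
\end{aligned}
$$

To fix the sign, use $r^{-5}\propto\int_0^\infty\tau^{3/2}e^{-\tau(u^2+v^2)}d\tau$. Then $S$ is a positive superposition of the functions

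$$
\vartheta_{\rm o}(x)=\sum_{u\text{ odd}}e^{-\tau u^2}\cos ux
=2e^{-\tau}\cos x\prod_{n\ge1}(1-z_n)\big[(1-z_n)^2+4z_n\cos^2x\big],
$$

where $z_n=e^{-8\tau n}$ and we used Jacobi's product formula. So $S$ is a series in odd powers $\cos^nx$ with positive coefficients. Each power satisfies

$$
\Big(\frac{\cos^nx}{\sin x}\Big)''=n(n-1)\cos^{n-2}x\,\sin x+\frac{n\cos^nx}{\sin x}+\frac{\cos^nx\,(1+\cos^2x)}{\sin^3x}.
$$

This has the sign of $\cos x$, and for $n=1$ it equals $2\cos x/\sin^3x$. Since $\cos k_x=-\cos x+O(\sqrt{V_d})$, we obtain $\kappa/\cos k_x\gtrsim V_d$ wherever $|\cos k_x|\ge V_d^a$. This proves (ii). ∎

By (i), $\mu$ has mass $\lesssim\ell$, and $\{|\xi|<E\}$ has area $\lesssim\ell E$ for every $E>0$.

Fix a cutoff $\eta=e^{-\Lambda}$ with $10\ell<\Lambda\lesssim1/V_d$, and put $\bar w=1/[2\max(|\xi|,\eta/4)]$. Then

$$
\int_k\bar w\,F=\Lambda\int F\,d\mu+O\big(\ell^2\|F\|_{C^{1/4}}\big). \tag{S2}
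$$

Indeed, the region $|\xi|>V_d^{10}$ contributes only to the error. In the remaining region we use $\xi$ as a coordinate and replace $F$ and the Jacobian by their Fermi-surface values. The same formula holds with $\mathbb 1(|\xi|>\eta)/(2|\xi|)$ in place of $\bar w$.

With $\xi_\pm=\xi(\mathbf k\pm\mathbf q/2)$, define

$$
w_{\mathbf q}(\mathbf k)=\frac{\mathbb 1(\xi_+\xi_->0)\;\mathbb 1(\max|\xi_\pm|\ge\eta)}{|\xi_+|+|\xi_-|}.
$$

This is the pair bubble at momentum $\mathbf q$, and also the particle-hole bubble at $\mathbf Q+\mathbf q$. It is even and $\mathbf Q$-periodic in $\mathbf k$, and

$$
w_{\mathbf q}(\mathbf k)\le\tfrac12\big[\bar w(\mathbf k+\mathbf q/2)+\bar w(\mathbf k-\mathbf q/2)\big]. \tag{S3}
$$

**Lemma 2.** *If $|\mathbf q|\ge V_d^2$, then $V_d\int_kw_{\mathbf q}\lesssim V_d^a$.*

*Proof.* Shift $\mathbf k$ so that the two energies are $\xi(\mathbf k)$ and $\xi(\mathbf k-\mathbf q)$, and fix $k_x$. Let $d,d'$ be the distances from $k_y$ to their nearest zeros. Lemma 1(i) gives $w_{\mathbf q}\lesssim V_d^{-1/2}/(d+d')$.

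If those zeros have opposite directions, the condition $\xi_+\xi_->0$ puts $k_y$ between them. Such points contribute $O(V_d^{-1/2})$ to the $k_y$ integral.

If they have the same direction, $d+d'$ is at least the distance to $2\pi\mathbb Z$ of

$$
F(k_x)=y(k_x)-y(k_x-q_x)-q_y ,
$$

or of $F(k_x+\pi)$. Call $k_x$ bad if either distance is below $V_d^8$. At all other $k_x$, the $k_y$ integral is $O(V_d^{-1/2}\ell)$. At any $k_x$, it is $\lesssim\Lambda/\max[b(k_x),b(k_x-q_x)]$.

If $|q_x|\le V_d^3$, there are no bad points, because $y$ is Lipschitz. Otherwise, remove the intervals where $|\cos k_x|$ or $|\cos(k_x-q_x)|$ is below $V_d^a$. One of the two values of $b$ is of order one there, so these intervals contribute $O(V_d^a\Lambda)$. Remove also the intervals where $|\cos(k_x-q_x/2)|<V_d$, which contribute $O(V_d^{1/2}\Lambda)$.

On the boundedly many remaining intervals, Lemma 1(ii) gives

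$$
|F'|\ge2V_d^2\,|\sin(q_x/2)\cos(k_x-q_x/2)|\gtrsim V_d^6 .
$$

Their bad points thus have total length $O(V_d^2)$. Summing the contributions and using $\Lambda\lesssim1/V_d$ proves the lemma. ∎

Let $J(\mathbf r)$ be real and even with $|J|\lesssim V_d\omega$, and let $\nu$ be an even, $\mathbf Q$-invariant measure. Write $\lambda_c[J,\nu]\ge0$ for the top of the spectrum of the kernel $\sum_{\mathbf r}J(\mathbf r)e^{i(\mathbf k-\mathbf k')\cdot\mathbf r}$ on $L^2(\nu)$ in channel $c$.

**Lemma 3.** *$\lambda_c[J,\nu]$ is nondecreasing and homogeneous of degree one in $\nu$. Suppose two measures have mass at most $m_0$, and their Fourier coefficients differ by at most $\epsilon(1+r)^{1/4}$. Then their $\lambda_c$ differ by $O(V_d\sqrt{m_0\epsilon})$.*

*Proof.* The first claim follows from the variational principle. For the second, let $\mathsf M_{\mathbf r\mathbf r'}=\sqrt{\omega(\mathbf r)\omega(\mathbf r')}\,\hat\nu(\mathbf r-\mathbf r')$. The kernel has the same nonzero spectrum as $\mathsf M^{1/2}(J/\omega)\mathsf M^{1/2}$. We have $\|\mathsf M\|\lesssim m_0$, and the Hilbert–Schmidt norm gives $\|\mathsf M-\mathsf M'\|\lesssim\epsilon$. Now use $\|\mathsf M^{1/2}-\mathsf M'^{1/2}\|\le\|\mathsf M-\mathsf M'\|^{1/2}$. ∎

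## II. Unrestricted mean field theory

Here we prove Theorem 1. For a periodic quasi-free state, expand

$$
(\rho-\rho_0)_{j+\mathbf r,j}=e^{i\mathbf Q\cdot j}\sum_{\mathbf q}e^{i\mathbf q\cdot(j+\mathbf r/2)}Z_{\mathbf q}(\mathbf r).
$$

Expand $m$ in the same way, without the factor $e^{i\mathbf Q\cdot j}$. Its amplitudes are odd in $\mathbf r$. The channels correspond to parity under $\mathbf r\to-\mathbf r$ and to even or odd $\mathbf r$.

Wick's theorem and self-consistency give the exact identity

$$
e-e_0=\mathcal T-\tfrac12\sum J\,|Z_{\mathbf q}(\mathbf r)|^2,\qquad \mathcal T=\operatorname{tr}\,\xi(\rho-\rho_0). \tag{S4}
$$

Here tr is the trace per site, and the sum runs over $\mathbf q$, $\mathbf r$ and both types of amplitude. For normal amplitudes, $J=V(\mathbf r)$ if $\mathbf r\ne0$ and $J=-\hat V(\mathbf Q+\mathbf q)$ if $\mathbf r=0$. For pair amplitudes, $J=-V(\mathbf r)$.

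**Lemma 4.** *Add to $J$ a term $\kappa V_d\omega$, where $|\kappa|\le1$ is constant on each of the five channels and on the remainder. Call the result $J'$, and let $\lambda'$ be its largest Fermi-surface eigenvalue. If $\Lambda\lambda'\le1-V_d^a$, with $a$ small enough, then every state satisfies*

$$
\mathcal T-\tfrac12\sum J'|Z|^2\gtrsim-\eta^2 .
$$

*Proof.* Let $\mathcal R$ be the deviation of the generalized density matrix from its normal value, and let $H_0=\operatorname{diag}(\xi,-\xi)$. Decompose $\mathcal R$ into blocks by the sign of $H_0$. The generalized density matrix lies between $0$ and $1$. Hence

$$
0\le\pm\mathcal R^{\pm\pm}\le1,\qquad \mathcal R^2\le\mathcal R^{++}-\mathcal R^{--},\qquad
\mathcal T=\tfrac12\operatorname{tr}|H_0|(\mathcal R^{++}-\mathcal R^{--}).
$$

Split $Z$ into three parts. $Z^{\rm d}$ comes from the diagonal blocks. $Z^{\rm l}$ comes from off-diagonal elements with both energies below $\eta$ in modulus. $Z^{\rm a}$ is the rest.

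*Diagonal blocks.* We use the argument of Ref. [18]. Let $R=\pm\mathcal R^{\pm\pm}$. For a site $j$ and either Nambu component, the triangle inequality and the area bound give

$$
\|R^{1/2}\mathbb 1(|H_0|>E)\delta_j\|\ge\sqrt{R_{jj}}-O(\sqrt{\ell E}).
$$

Square the positive part, integrate over $E>0$, and average over $j$. This gives $\operatorname{tr}|H_0|R\gtrsim\overline{R_{jj}^2}/\ell$. Since $|R_{ij}|^2\le R_{ii}R_{jj}$, we get $\|Z^{\rm d}\|^2\lesssim\ell\,\mathcal T$.

*Low energies.* Each real-space matrix element of $Z^{\rm l}$ is bounded by a constant times the area of $\{|\xi|<\eta\}$. Thus $\|Z^{\rm l}\|\lesssim\ell\eta$.

*The rest.* Write $Z^{\rm a}_{\mathbf q}(\mathbf r)=\int_k\tilde Z_{\mathbf q}e^{i\mathbf k\cdot\mathbf r}$. The inequality for $\mathcal R^2$ gives

$$
\mathcal T\ge\tfrac12\sum_{\mathbf q}\int_k|\tilde Z_{\mathbf q}|^2/w_{\mathbf q}.
$$

Cauchy–Schwarz and (S3) then give $\|Z^{\rm a}\|^2\lesssim\ell\Lambda\mathcal T$.

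For $|\mathbf q|>V_d^2$, Lemma 2 bounds the interaction term by $O(V_d^a)$ times the corresponding kinetic term. For $|\mathbf q|\le V_d^2$, Eq. (S2) shows that the Fourier coefficients of the right side of (S3) differ from those of $\Lambda\mu$ by $O(\ell V_d^{-1/2})(1+r)^{1/4}$. Lemma 3 therefore bounds the ratio of interaction to kinetic terms by $\Lambda\lambda'+O(\ell V_d^{1/4})$.

The terms involving $Z^{\rm d}$ or $Z^{\rm l}$ are

$$
\lesssim V_d\big[V_d^{1/2}\|Z^{\rm a}\|^2+V_d^{-1/2}(\|Z^{\rm d}\|^2+\|Z^{\rm l}\|^2)\big]\lesssim\ell V_d^{1/2}\mathcal T+\eta^2 .
$$

The margin $V_d^a$ absorbs all errors proportional to $\mathcal T$. ∎

**Lower bound.** We have $V_d\lesssim\lambda_1\lesssim V_d\ell$. Lemma 4 with $J'=J$ and $\Lambda=(1-V_d^a)/\lambda_1$ gives the lower bound on $e_{\rm HFB}$ in Eq. (3).

**Upper bound.** Let $\psi$ be a real normalized eigenfunction for $\lambda_1$, with definite parity under $\mathbf k\to\mathbf k+\mathbf Q$. Extend it to the whole zone by the eigenvalue equation, so that $\|\psi\|_{C^{1/4}}\lesssim\sqrt\ell$.

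Couple $\mathbf k$ to $\mathbf k+\mathbf Q$, or pair it with $-\mathbf k$, with amplitude

$$
\tilde Z=\Delta_0\,\psi\,\frac{\mathbb 1(|\xi|>\eta)}{2|\xi|},\qquad \Delta_0=V_d^2\eta .
$$

In channels $f$ and $p$, multiply by $i$ for Hermiticity. Change the occupations by the small root $n$ of $n(1-n)=|\tilde Z|^2$. This defines a pure quasi-free state at half filling. Equations (S2) and (S4) give

$$
e-e_0=\tfrac12\Delta_0^2\big[\Lambda-\lambda_1\Lambda^2+O(\ell^4)\big].
$$

For $\lambda_1\Lambda=1+V_d^{1/2}$ this is below $-\Delta_0^2$, which completes the proof of Eq. (3).

**Symmetry.** Split $Z=Z_1+Z_2$, where $Z_1$ is the part in the channel of $\lambda_1$. In Lemma 4 take $\kappa=\ell^{-n-2}$ on $Z_2$ and $\kappa=-\ell^{-n-3}$ on $Z_1$.

The other eigenvalues rise by $O(V_d\ell^{-n-1})$, which is much less than the gap. Because $|J|\lesssim V_d\omega$, the top eigenvalue falls by a relative amount $\gtrsim\ell^{-n-3}$. We may therefore take $\lambda_1\Lambda=1+c\,\ell^{-n-3}$ with a small $c>0$. Lemma 4 gives

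$$
e-e_0\ge\tfrac12V_d\ell^{-n-2}\big(\|Z_2\|^2-\|Z_1\|^2/\ell\big)-O(\eta^2).
$$

For this $\Lambda$, $\eta^2$ is negligible compared with the gain (3). A state achieving half that gain must have $\|Z_2\|^2<\|Z_1\|^2/\ell$. ∎

## III. Eigenvalues for equal hoppings

Here we prove Theorem 2. Eigenvalues are in units of $V_d/4\pi^2$, and $V(\mathbf r)$ is in units of $V_d$.

### Reduction to the square

A function of definite parity on the free Fermi surface is a pair of functions of $x\in(0,\pi)$, one for each side $X+(x,\pm x)$. Each side carries the measure $dx/\sin x$.

Near a saddle point, $|\partial_y\xi|\simeq2\sqrt{\delta+x^2}$. Integration shows that $\mu$ has total mass $2\ell[1+o(1)]$ in the present units. Restrict the free measure to $x_0<x<\pi-x_0$, choosing $x_0=V_d^{1/2+o(1)}$ so that the masses agree.

Only even $\mathbf r$ have nonzero Fourier coefficients, and for these $\cos\mathbf k\cdot\mathbf r$ takes the same value at $X$ and $Y$. Subtract this value. Within distance $V_d^{1/8}$ of the saddle points, the remainder is $O(V_d^a)(1+r)^{1/4}$. Farther away, the two measures agree in position and density to $O(V_d^a)$. By Lemma 3, replacing $\mu$ by the truncated free measure changes each eigenvalue by $O(V_d^a)$.

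### Odd parity

With $s_{\mathbf r}=(\sin ux,\sin vx)$, the kernel is $\mathcal K=\sum V(\mathbf r)\,s_{\mathbf r}\otimes s_{\mathbf r}$. It converges in norm as $x_0\to0$, since $\|s_{\mathbf r}\|^2\lesssim\ln(2+r)$. Its largest eigenvalue is $\max(\lambda_p,\lambda_j)$, and its smallest is $-\lambda_\Delta$.

Let $I=\sum r^{-3}s_{\mathbf r}\otimes s_{\mathbf r}$. The rotation $U(\psi_1,\psi_2)=(\psi_2,-\psi_1)$ gives

$$
U^\dagger\mathcal KU=-\mathcal K+2AI .
$$

Also $\pm\mathcal K\le2I$, because $|V|\le2/r^3$. Evaluating the identity on an extreme eigenvector gives

$$
\begin{aligned}
\lambda_\Delta&\ge(1+|A|)\max(\lambda_p,\lambda_j)&&(A<0),\\
\max(\lambda_p,\lambda_j)&\ge(1+A)\,\lambda_\Delta&&(A>0).
\end{aligned} \tag{S5}
$$

The block of $\mathcal K$ connecting the two sides is $-DT$, where

$$
T(x,x')=\sum_{\mathbf r}\frac{uv}{r^5}\sin ux\,\sin vx' .
$$

Let $T_{\rm o}$ and $T_{\rm e}$ be the parts from odd and even $\mathbf r$. **We define $\sigma=\|T_{\rm o}\|$** on $L^2((0,\pi),dx/\sin x)$. Since $\|\mathcal K\|\ge D\sigma-o(1)$, the first hypothesis of Theorem 1 holds.

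The Gaussian representation writes $T_{\rm o}$ as a positive superposition of $\vartheta_{\rm o}'(x)\vartheta_{\rm o}'(x')$. The same holds for $T_{\rm e}$, with the sum $\vartheta_{\rm e}$ over even $u$. On $(0,\pi)$, the periodized Gaussian $\vartheta_{\rm e}+\vartheta_{\rm o}$ strictly decreases, and $\vartheta_{\rm e}-\vartheta_{\rm o}$ strictly increases. Hence $|\vartheta_{\rm e}'|<-\vartheta_{\rm o}'$, and $|T_{\rm e}|<T_{\rm o}$ pointwise.

By the Perron–Frobenius theorem, $\|T_{\rm e}\|<\sigma$, and the top eigenfunction of $T_{\rm o}$ is positive. At $A=C=0$ the diagonal blocks of $\mathcal K$ vanish, so in the limit

$$
\lambda_p=\lambda_\Delta=\sigma>\lambda_j . \tag{S6}
$$

The $p$ eigenfunction has the signs of $\sin k_y$. The trial function $\sin x$ gives $\sigma\ge2S_5$. The Schur test with the same function, using $|\sin ux|\le|u|\sin x$, gives $\sigma\le2S_3$.

### Even parity

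Let $e(x)=1$ in channel $s$ and $e(x)=\cos x$ in channel $f$. Write $e$ also for the pair $(e,e)$. Put $\varphi_{\mathbf r}=e-(\cos ux,\cos vx)$, with $\mathbf r$ even for $s$ and odd for $f$. The functions $\varphi_{\mathbf r}$ vanish at the saddle points, while $\|e\|^2\simeq2\ell$.

Including the Hartree term in channel $s$, both kernels take the form

$$
\mathcal K=g\,e\otimes e-e\otimes h-h\otimes e+\Phi,
$$

with

$$
g=S_3A,\qquad h=\sum V\varphi_{\mathbf r},\qquad \Phi=\sum V\,\varphi_{\mathbf r}\otimes\varphi_{\mathbf r}.
$$

The $D$ term cancels, since it is odd in $u$ and in $v$. So $h=Ah_0+Ch_1$ and $\Phi=A\Phi_0+C\Phi_1$. Here $h_0$ is equal on the two sides, and $h_1=(-G_c,G_c)$ with

$$
G_c(x)=\sum_{\mathbf r}\frac{u^2-v^2}{2r^5}\,[e(x)-\cos ux].
$$

**We define $G=G_s$**, with its norm taken in $L^2((0,\pi),dx/\sin x)$.

Relative to $e$ and its orthogonal complement,

$$
\mathcal K=\begin{pmatrix}g\|e\|^2-2\langle e,h\rangle+o(1)&-\|e\|\,(h+o(1))^\dagger\\ -\|e\|\,(h+o(1))&\Phi+o(1)\end{pmatrix}. \tag{S7}
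$$

Taking Schur complements gives

$$
\lambda_c=\begin{cases}\|ge-h\|^2/g+o(1),&A>0,\\ 2|C|\,\|G_c\|\sqrt\ell\,[1+o(1)],&A=0,\ C\ne0,\\ \sup\operatorname{spec}\big(\Phi+h\otimes h/|g|\big)+o(1),&A<0.\end{cases} \tag{S8}
$$

We compare $s$ with $f$ using two pointwise inequalities.

*First inequality.* Write $ge-h=(AU_c+CG_c,\,AU_c-CG_c)$, and let $\hat V_0$ be the Fourier transform of $r^{-3}$. Then

$$
U_s+U_f=\hat V_0(x,x)-\hat V_0(\mathbf Q),\qquad U_s-U_f=\hat V_0(x+\pi,x+\pi)-\hat V_0(\mathbf Q).
$$

The Gaussian representation expresses these differences through products of positive theta functions, each minimal at $\pi$. Both are therefore positive, and $|U_f|<U_s$ on $(0,\pi)$.

*Second inequality.* For $n\ge1$, Poisson summation gives

$$
2^{-3/2}\sum_{\mathbf r:\,u=n}\frac{u^2-v^2}{2r^5}=\frac1{3n^2}+\epsilon_n,
$$

$$
\epsilon_n=\sum_{m\ge1}(-1)^{mn}\Big[\frac{4\pi^2m^2}{3}K_0(\pi mn)+\frac{2\pi m}{3n}K_1(\pi mn)\Big].
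$$

Clearly $\epsilon_n>0$ for even $n$. The bounds $K_0(z)<K_1(z)<\sqrt{\pi/2z}\,e^{-z}(1+1/z)$ give $9|\epsilon_3|<0.005$ and $\sum_{n\ge3,\text{ odd}}n^2|\epsilon_n|<0.01$. The term $n=1$ drops out of $G_f$. Summing the $1/n^2$ series, for $0<x\le\pi/2$ we find

$$
2^{-3/2}G_s\ge\frac{\pi x}{6}-\frac{x^2}{6},
$$

$$
2^{-3/2}|G_f|\le\frac{\pi}{12}\big[2x-\pi(1-\cos x)\big]+0.01x^2\le\frac{\pi x}{6}-\frac{x^2}{3}+0.01x^2 .
$$

The last step uses $1-\cos x\ge4x^2/\pi^2$. By the symmetry $x\to\pi-x$, we have $|G_f|<G_s$ on $(0,\pi)$. Using $\sin x\le4x(\pi-x)/\pi^2$, we also get $\|G\|^2\ge\pi^5/108>2.8$.

### Proof of Theorem 2

**(a)** We have $\|ge-h\|^2=2A^2\|U_c\|^2+2C^2\|G_c\|^2$. By (S8) and the two inequalities, $\lambda_s-\lambda_f$ stays bounded away from zero. Equation (S8) also gives the stated growth of $\lambda_s$. The odd-parity eigenvalues remain bounded.

**(b)** Equation (S5) excludes $p$ and $j$. For $A<0$,

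$$
\Phi+\frac{h\otimes h}{|g|}=-|A|\Big(\Phi_0-\frac{h_0\otimes h_0}{S_3}\Big)+C\Big(\Phi_1-\frac{h_0\otimes h_1+h_1\otimes h_0}{S_3}\Big)+\frac{C^2\,h_1\otimes h_1}{S_3|A|}.
$$

The first bracket is nonnegative by Cauchy–Schwarz, because the sum of $r^{-3}$ over either sublattice is at most $S_3$. At fixed $\phi$, it follows that $\max(\lambda_s,\lambda_f)/B$ is nonincreasing in $|A|/B$.

In contrast, $\lambda_\Delta/B$ is strictly increasing in $|A|/B$. Its operator gains a positive multiple of $I$, and $I$ has expectation at least $\lambda_\Delta/2>0$ in the top eigenvector. Since $|A|/B$ increases with $\theta$, there is at most one crossing.

If $C=0$, the even-parity operator is nonpositive, so $\theta_*=\theta_m$. Otherwise

$$
\lambda_c=\frac{2C^2\|G_c\|^2}{S_3|A|}+O(|A|+|C|).
$$

This diverges as $A\to0^-$, so $\theta_*>\theta_m$. It also gives $\lambda_s>\lambda_f$ for small $|A/C|$. In that limit the eigenfunction tends to $h_1$, which has the signs of $\sin k_x\sin k_y$.

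For small $\phi$, we have $C\simeq2\phi$, $|A|\simeq\sqrt2(\theta-\theta_m)$ and $\lambda_\Delta\to\sigma$. Equating $\lambda_s$ and $\lambda_\Delta$ gives Eq. (4).

**(c)** In this limit $\Phi\to0$, and (S7) reduces to a $2\times2$ matrix. The limit of $\lambda_c$ is the larger root of

$$
\lambda^2-2S_3A\ell\,\lambda-4C^2\ell\,\|G_c\|^2=0 .
$$

By (S6), odd parity wins when the root for $s$ is below $\sigma$. This is the parabola in Eq. (5). Inside it, (S5) selects $p$ for $A>0$ and $\Delta$ for $A<0$, with a gap $\gtrsim1/\ell$.

Outside it, $\lambda_s-\lambda_f$ is of order one if $C\sqrt\ell\ne0$. If $C=0$, the even-parity kernels are proportional to $A$, and the estimate in (a) gives $\lambda_s-\lambda_f\gtrsim1/\ell$. Theorem 1 applies in each case. ∎

## IV. Eigenvalues for unequal hoppings

Here we prove Theorem 3. Put $\chi=t_x/t_y$. By Lemma 3 we may use the bare Fermi surface $\cos k_y=-\chi\cos k_x$. Each of its two sheets carries the measure $\frac12\nu\,dk_x/2\pi$, where

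$$
\nu=\frac{1}{2\pi\sqrt{1-\chi^2\cos^2k_x}}\le\nu_*=\frac1{2\pi\sqrt{1-\chi^2}} .
$$

Write $\mathbf r=(n,m)$ and $\hat\psi(n,m)=\int\psi\,e^{-i\mathbf k\cdot\mathbf r}d\mu$. For normalized $\psi$, Parseval's identity gives

$$
\sum_n|\hat\psi(n,m)|^2\le\nu_*\qquad\text{for every }m. \tag{S9}
$$

**(a)** At $(\theta_m,0)$ we have $V=V_d(m^2-n^2)/r^5$ and $\hat V(\mathbf Q)=0$. Measure eigenvalues in units of $V_d\nu_*$.

The negative part of $V/V_d$ is at most $1$ in the row $m=0$. In every other row it is at most $0.066/|m|^3$, since $(z-1)/(z+1)^{5/2}$ has its maximum at $z=7/3$. By (S9), the rows $m\ne0$ contribute less than $0.16$ in total. Hence $\lambda_\Delta<1.16$.

The positive part consists of the points $(0,\pm1)$ and of the rows $|m|\ge2$. These rows contribute at most $2[\zeta(3)-1]<0.41$. The points $(0,\pm1)$ do not enter channels $s$ and $j$. In channel $f$ they contribute at most $2\nu_*^{-1}\int\cos^2k_y\,d\mu\le\chi^2$. Hence $\lambda_s,\lambda_j,\lambda_f<0.66$ for $\chi\le\frac12$.

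For channel $p$, take $\psi\propto\sin k_y$. The row $m=0$ vanishes by symmetry, and so

$$
\lambda_p\ge\frac2{\nu_*}\int\sin^2k_y\,d\mu-0.16\ge(2-\chi^2)\sqrt{1-\chi^2}-0.16>1.35 .
$$

Thus $p$ leads. The margin is uniform in $\chi\le\frac12$, so it persists in a fixed neighborhood of this orientation.

**(b)** As $\chi\to0$, the sheets become $k_y=\pm\pi/2$, and Lemma 3 gives convergence of the eigenvalues. The limiting eigenfunctions are $e^{ink_x}$, symmetric or antisymmetric between the sheets. In units of $V_d/2\pi$, their eigenvalues are respectively

$$
E_n=\sum_{m\text{ even}}\frac{V(n,m)}{V_d},\qquad O_n=\sum_{m\text{ odd}}\frac{V(n,m)}{V_d}.
$$

The constant function also receives the Hartree term $-\hat V(\mathbf Q)/V_d=MA$. At $\phi=0$, the two $n=0$ modes are

$$
\text{BOS}_p:\ O_0=\tfrac74\zeta(3)>2.1,\qquad\qquad cb\text{-CDW}:\ E_0+MA=\tfrac14\zeta(3)+MA .
$$

All modes with $n\ne0$ have modulus at most $2$, for every $\theta$:

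- $-2\le E_1\le1+\zeta(3)/4$, since only the term $m=0$ can be negative.
- $|O_1|\le\sum_{m\text{ odd}}(1+m^2)^{-3/2}<1$.
- For $|n|\ge2$, both sums are bounded by $2(|n|^{-3}+2n^{-2})\le\frac54$.

Pairing, whose eigenvalues are the negatives of the odd-parity ones, therefore never leads. BOS$_p$ leads when $MA<\frac32\zeta(3)$, that is, when $\theta>\theta_0$. The $cb$-CDW leads when $\theta<\theta_0$. ∎
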